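# EXACT PARTICLE-HOLE DUALITY of the JAIN SERIES and the EIGENSTATES of CALOGERO-SUTHERLAND

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that particle-hole conjugation exchanges the composite fermion wave functions of the two series $\nu=p/(2p\pm1)$ exactly, if the flux is attached as a pure phase on one side and by the rule of Jain and Kamilla on the other. The identity holds on the sphere for any number of particles, and it covers every Jain-Kamilla determinant, however excited. The orbitals of the two sides are related by the Dirac operator. We deduce a formula of Jacobi-Trudi type, which gives the dominant Young tableau of the Jain states. We also write the states $\nu=p/(2np\pm1)$ and their excitations as integrals of a single correlator of vertex operators.

## 1. Introduction

In ref. [1], Bergère labelled the configurations of "composite particles" (groups of $m$ particles, each group using at least $l$ states) by Young tableaux, and hence by the eigenstates of the Calogero-Sutherland and Ruijsenaars-Schneider models. A pair of vertex operators, exchanged by the duality which transposes the tableaux, then gave for the Jain series [2]

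$$\nu=\frac{p}{2np\pm1}\tag{1}$$

the two-point ground state function

$$(z_1^p-z_2^p)^{2n}(z_1-z_2)^{\pm1}.\tag{2}$$

This is a construction for the edge. The product of (2) over all pairs has degree $(2np\pm1)(N-1)$ in each variable, so as a wave function of $N$ electrons it has filling $1/(2np\pm1)$. Our aim is to obtain the duality, the tableaux and the vertex operator formula for $N$-electron wave functions which do have the filling (1), excited states included.

Let $\Delta=\prod_{i<j}(z_i-z_j)$, and let $\mathcal P$ project on the lowest Landau level. Jain's states are $\mathcal P[\Phi\,\Delta^{2n}]$, where $\Phi$ is a Slater determinant in a reduced field. This projection is exponentially costly in practice, and a recent study reports that no general analytical results are known for it [3]. Large computations use instead the determinant of Jain and Kamilla [4–6], which for $n=1$ is

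$$\Psi^{JK}[\psi]=\det\big[\mathcal P(\psi_\alpha J_i)(z_i)\big],\qquad J_i(z)=\prod_{k\ne i}(z-z_k).\tag{3}$$

A third prescription comes from the Chern-Simons mean field theory [7]. The two flux quanta are attached as a phase, and the result is projected without approximation:

$$\Psi^{CS}[\chi]=\mathcal P\Big[\det[\chi_\alpha(z_j)]\;\Delta/\bar\Delta\Big].\tag{4}$$

The particle-hole conjugation $\Theta$ [8] exchanges the fillings $p/(2p+1)$ and $(p+1)/(2p+1)$. It is known numerically that the corresponding trial states are nearly conjugate [9,5]. Son's theory of Dirac composite fermions [10] builds in this symmetry at the level of an effective field theory. The closest microscopic work is that of Balram and Jain [11]. They formulate the correspondence between $p$ and $p+1$ levels, and they stress that it is not exact and applies only at low energy. They also find numerically that the states (4) are accurate.

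We show that the correspondence is an identity, at all energies, when (3) is paired with (4).

In section 2 we consider a lowest Landau level with $N+M$ orbitals. We prove that **every non-zero Jain-Kamilla determinant of $N$ electrons is the exact conjugate of a projected Chern-Simons state of $M$ electrons**:

$$\Psi^{JK}[\psi]\;\propto\;\Theta\,\Psi^{CS}[\chi].\tag{5}$$

Here and below, $\propto$ denotes a non-zero factor independent of the positions. To go from the side with fewer particles to the other side, one reverses $L_z$, raises every composite fermion by one level and fills the lowest level. In particular, if $\Phi$ fills two Landau levels,

$$\mathcal P\big[\bar\Phi\;\Delta/\bar\Delta\big]\;\propto\;\Theta\,\Delta^3 .\tag{6}$$

Thus the projected mean field state at $\nu=2/3$ is exactly the conjugate of Laughlin's state.

In section 3 we turn (5) into a determinant of elementary symmetric functions. For a large class of configurations, this decides whether the state vanishes and gives its dominant Young tableau. The "composite particles" with $m=p$ and $l=2np+1$ appear in this tableau.

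In section 4 we give the vertex operator representation for every $n$. We also prove that the exact projections $\mathcal P[\Phi\,\Delta^{2n-1}/\bar\Delta]$ of filled levels are non-zero in both series.

## 2. Composite fermions and particle-hole conjugation

We use Haldane's sphere [12]. A point is a unit spinor $\xi=(u,v)$, and integrals are taken with the invariant measure of mass one. For $\eta=(u',v')$ we write

$$[\xi\,\eta]=uv'-vu',\qquad \xi\cdot\bar\eta=u\bar u'+v\bar v' .$$

In (3) and (4), differences of coordinates are replaced by these brackets. Scalar products are antilinear in the first argument.

Let $Y_{a,b}$ be the space of harmonic polynomials of degree $a$ in $(u,v)$ and degree $b$ in $(\bar u,\bar v)$. We recall the standard properties of these monopole harmonics.

- The spaces $Y_{a,b}$ are mutually orthogonal. Each is irreducible under $SU(2)$, has dimension $a+b+1$ and contains $u^a\bar v^b$.
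- On the sphere, the polynomials of bidegree $(a,b)$ form the space $\bigoplus_{j\ge0}Y_{a-j,b-j}$.
- $Y_{a,b}$ is the Landau level number $\min(a,b)$ at flux $a-b$.

An orbital is a finite combination of harmonics with the same flux. The lowest level at flux $d\ge0$ is the space $V_d=Y_{d,0}$ of binary forms of degree $d$. We have

$$\|u^{d-k}v^k\|^2=\frac{k!\,(d-k)!}{(d+1)!},\qquad (\mathcal Pg)(\xi)=(d+1)\int(\xi\cdot\bar\eta)^d\,g(\eta)\,d\eta\tag{7}$$

for $g$ of flux $d$. We call $\gamma_s$ the product of the squared norms of the $s$ monomials of $V_{s-1}$. We shall use Andréief's identity

$$\int\overline{\det[A_k(\eta_j)]}\,\det[B_l(\eta_j)]\,d\eta_1\cdots d\eta_M=M!\,\det\langle A_k,B_l\rangle .\tag{8}$$

Fix $N,M\ge1$, take the flux $N+M-1$, and put

$$f=M-N .$$

The conjugate of a state $\Psi$ of $M$ fermions is the state of $N$ fermions [8]

$$(\Theta\Psi)(\xi)=\int\Delta(\eta_1,\dots,\eta_M,\xi_1,\dots,\xi_N)\;\overline{\Psi(\eta)}\;d\eta_1\cdots d\eta_M .\tag{9}$$

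By Laplace's expansion, $\Theta$ sends each Slater determinant to the complementary one, and it is antiunitary up to a positive constant. Its kernel factorises as

$$\Delta(\eta,\xi)=\Delta(\eta)\,\Delta(\xi)\prod_{j=1}^MF(\eta_j),\qquad F(\eta)=\prod_{i=1}^N[\eta\,\xi_i].\tag{10}$$

The $M$ orbitals $\chi_0,\dots,\chi_{M-1}$ in (4) must have flux $1-f$, and the $N$ orbitals $\psi_\alpha$ in (3) must have flux $1+f$. To relate them we introduce

$$E=v\,\frac{\partial}{\partial\bar u}-u\,\frac{\partial}{\partial\bar v},\qquad \tau\chi=E\bar\chi .\tag{11}$$

The derivation $E$ annihilates $|u|^2+|v|^2$, so it acts on functions on the sphere. It annihilates holomorphic forms. It commutes with $SU(2)$, because $(-\bar v,\bar u)$ transforms like $(u,v)$.

Since $E\,u^a\bar v^b=-b\,u^{a+1}\bar v^{b-1}$, the operator $E$ maps $Y_{a,b}$ bijectively onto $Y_{a+1,b-1}$ when $b\ge1$. Its image is orthogonal to the constants, so

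$$\int Eg=0\quad\text{for every polynomial }g .\tag{12}$$

The antilinear map $\tau$ therefore sends flux $1-f$ to flux $1+f$, preserves the spin and reverses $L_z$. It acts on the levels as follows.

- If $f>0$, it annihilates the lowest level, which has $f$ orbitals, and sends level $j+1$ onto level $j$.
- If $f=0$, it sends each level onto itself.
- If $f<0$, it sends level $j$ onto level $j+1$, and it misses the lowest level, which has $|f|$ orbitals.

Indeed, $E$ is the chiral half of the Dirac operator at flux $f$, and the exceptional level consists of the $|f|$ zero modes.

The relation between the two sides goes through one determinant. The forms $g_\alpha=\mathcal P(\bar\chi_\alpha F)$ have degree $M-1$, and we define

$$g_\alpha=\sum_{k=0}^{M-1}G_{\alpha k}\,u^{M-1-k}v^k,\qquad G(\xi_1,\dots,\xi_N)=\det[G_{\alpha k}].\tag{13}$$

**Theorem 1.** *(i) For arbitrary orbitals of flux $1-f$,*

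$$\Theta\,\Psi^{CS}[\chi_0,\dots,\chi_{M-1}]=M!\,\gamma_M\;\Delta\,G .\tag{14}$$

*(ii) Let $f\ge0$, and let $\chi_\alpha=\bar u^{f-1-\alpha}\bar v^\alpha$ for $\alpha<f$. Then*

$$\Psi^{JK}[\tau\chi_f,\dots,\tau\chi_{M-1}]=(M+1)^N\,\Delta\,G .\tag{15}$$

*(iii) Let $s=-f>0$. Then*

$$\Psi^{JK}[\tau\chi_0,\dots,\tau\chi_{M-1},\bar u^{s-1},\bar u^{s-2}\bar v,\dots,\bar v^{s-1}]=(-1)^{\binom N2+\binom M2}(M+1)^N\gamma_s\;\Delta\,G .\tag{16}$$

*(iv) For $f<0$, a Jain-Kamilla determinant of orbitals taken in definite levels vanishes identically unless the lowest level is full.*

By the list above, these cases exhaust all configurations of the Jain-Kamilla side. The theorem therefore gives (5). The constants do not depend on the orbitals, so the identity extends to superpositions of configurations.

*Proof of (i).* The kernel of (9) lies in the lowest level in each $\eta_j$, so the projector in (4) can be dropped. The factor $\Delta(\eta)$ of (10) then cancels the denominator of the conjugated phase $\bar\Delta/\Delta$:

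$$\Theta\Psi^{CS}=\Delta(\xi)\int\overline{\Delta(\eta)}\,\det\big[\bar\chi_\alpha(\eta_j)F(\eta_j)\big]\,d\eta_1\cdots d\eta_M .\tag{17}$$

We write $\Delta(\eta)$ as the determinant of the monomials of $V_{M-1}$. Then (8) and (7) give (14).

*The values of $g_\alpha$ at the roots of $F$.* Acting on $\eta$, we have $E(\xi\cdot\bar\eta)=-[\eta\,\xi]$. Moreover $[\eta\,\xi_i]J_i(\eta)=F(\eta)$. We apply (12) to the function $(\xi_i\cdot\bar\eta)^M\bar\chi_\alpha(\eta)J_i(\eta)$ and obtain

$$M\int(\xi_i\cdot\bar\eta)^{M-1}\,\bar\chi_\alpha F\,d\eta=\int(\xi_i\cdot\bar\eta)^M\,(\tau\chi_\alpha)\,J_i\,d\eta .$$

By (7), this reads

$$\mathcal P\big((\tau\chi_\alpha)J_i\big)(\xi_i)=(M+1)\,g_\alpha(\xi_i).\tag{18}$$

A whole row of the Jain-Kamilla matrix thus consists of the values of one polynomial.

*Proof of (ii).* Take $f$ auxiliary points $\zeta_k$ in general position, and evaluate the $M$ forms $g_\alpha$ at the $M$ points $(\zeta,\xi)$. By (13), the determinant of these values is

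$$G\;\Delta(\zeta)\,\Delta(\xi)\prod_kF(\zeta_k).$$

For $\alpha<f$ we have $g_\alpha=u^{f-1-\alpha}v^\alpha F$, which vanishes at every $\xi_i$. The same matrix is therefore block triangular, with determinant

$$\Delta(\zeta)\prod_kF(\zeta_k)\;\det[g_\alpha(\xi_i)]_{\alpha\ge f}.$$

Comparing the two expressions and using (18), we get (15).

*Proof of (iii) and (iv).* Take the points $\xi_i$ distinct. For $B\in V_{s-1}$ and any orbital $\psi$ of flux $1-s$, we claim that

$$\sum_{i=1}^N\frac{B(\xi_i)\,\mathcal P(\psi J_i)(\xi_i)}{J_i(\xi_i)}=(M+1)\int B\,\psi .\tag{19}$$

The forms $J_i$ are a basis of $V_{N-1}$, with dual basis $g\mapsto g(\xi_i)/J_i(\xi_i)$. The left side of (19) is therefore the trace of the map $J\mapsto B\,\mathcal P(\psi J)$ on $V_{N-1}$. By cyclicity, it equals the trace of $g\mapsto\mathcal P(\psi Bg)$ on $V_M$. The kernel in (7) equals $M+1$ on the diagonal, which proves (19).

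All our identities are homogeneous in each $\xi_i$, so we may put $\xi_i=(z_i,1)$. Let $X$ be the matrix in (3). We multiply it on the right by

$$L_{ik}=\frac{z_i^{N-1-k}}{J_i(\xi_i)}\quad(0\le k<N),\qquad \det L=\frac{(-1)^{\binom N2}}{\Delta}.$$

The last $s$ columns of $XL$ are given by (19), with $B=u^{s-1},\dots,v^{s-1}$. They vanish in every row whose orbital is orthogonal to the lowest level $Y_{0,s-1}$. If fewer than $s$ orbitals lie in this level, these columns are linearly dependent. This proves (iv).

For the orbitals of (iii), $XL$ is block triangular. Its last diagonal block has determinant $(M+1)^s\gamma_s$. For the first block we use (18) and the classical formula

$$\sum_i\frac{z_i^r}{J_i(\xi_i)}=h_{r-N+1}(z)\qquad(r\ge0),$$

where $h_j$ is the complete symmetric function and $h_j=0$ for $j<0$. We find

$$(XL)_{\alpha k}=(M+1)\sum_{l=0}^{M-1}G_{\alpha l}\,h_{M-1-l-k}\qquad(\alpha,k<M).$$

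The matrix $[h_{M-1-l-k}]$ has ones on the antidiagonal and zeros below it, so its determinant is $(-1)^{\binom M2}$. This gives (16) and completes the proof. ∎

We now specialise to filled levels. Let $\Phi_{a,b}$ be the Slater determinant of the $ab$ monomials of bidegree $(a-1,b-1)$. It fills $\min(a,b)$ levels at flux $a-b$. The series $p/(2p+1)$ corresponds to $b=p\le a$, and the series $p/(2p-1)$ to $a=p\le b$. Theorem 1 gives

$$\Psi^{JK}[\Phi_{a,b}]\;\propto\;\Theta\,\Psi^{CS}[\Phi_{b+1,a-1}]\qquad(a\ge2,\ b\ge1).\tag{20}$$

Section 3 shows that both sides are non-zero.

If all the $\psi_\alpha$ are holomorphic, the projector in (3) acts trivially and $\Psi^{JK}=\pm\Delta^2\det[\psi_\alpha(\xi_i)]$. The case $b=1$ of (20) is therefore (6).

More generally, the states $\Delta^2\det[\psi_\alpha(\xi_i)]$ span the zero modes of Haldane's shortest range pseudopotential [12]. A rotation invariant pair interaction changes under $\Theta$ only by a constant [5]. Hence, for $M>N$ and $M\ge2N-2$, the states (4) with a full lowest level and $N$ particles in the next level form a basis of the exact ground space of this interaction.

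## 3. Young tableaux for the Jain states

We keep $\xi_i=(z_i,1)$, so that

$$F=\sum_r(-1)^re_r(z)\,u^{N-r}v^r ,$$

where $e_r$ is the elementary symmetric function and $e_r=0$ unless $0\le r\le N$.

Suppose that the orbitals have definite $L_z$. Then $\bar\chi_\alpha$ is multiplied by $e^{i\sigma_\alpha\theta}$ under $v\to e^{i\theta}v$, for some integer $\sigma_\alpha$. We order the orbitals so that $\sigma_0\le\dots\le\sigma_{M-1}$.

Each $\bar\chi_\alpha$ is the monomial of least degree having its flux and its charge $\sigma_\alpha$, multiplied by a polynomial $Q_\alpha$ in $x=|v|^2$. The variable $x$ is uniformly distributed on $[0,1]$. Only the term $r=k-\sigma_\alpha$ of $F$ contributes to $G_{\alpha k}$, and we obtain

$$G=\pm\det\big[d_{\alpha k}\;e_{k-\sigma_\alpha}(z)\big]_{0\le\alpha,k<M},\tag{21}$$

$$d_{\alpha k}=M\binom{M-1}k\int_0^1Q_\alpha(x)\,x^k(1-x)^{M-1-k}\,\rho_{\sigma_\alpha}(x)\,dx ,\tag{22}$$

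with $\rho_\sigma=x^{\max(0,-\sigma)}(1-x)^{\max(0,\sigma+1-f)}$. Without the weights $d_{\alpha k}$, (21) would be the dual Jacobi-Trudi formula for a Schur function.

We call a configuration *stacked* if, for each value of $L_z$, the occupied orbitals lie in the lowest levels where this value occurs. Filled levels are stacked. They remain so after any particles are removed from the top level, or after any particles are added to the next one. To a stacked configuration we attach the integers

$$r_k=k-\sigma_k,\qquad k=0,\dots,M-1 .\tag{23}$$

**Theorem 2.** *For a stacked configuration, $G$ is non-zero if and only if $0\le r_k\le N$ for all $k$. In that case, let $\lambda$ be the Young tableau whose columns have the lengths $r_k$. Then*

$$G=C\,s_\lambda+\sum_{\mu<\lambda}C_\mu\,s_\mu,\qquad C\ne0,\tag{24}$$

*where $s_\mu$ are the Schur functions and $<$ is the dominance order.*

*Proof.* A term of (21) assigns a charge to each column $k$. Suppose that two columns $k<l$ receive charges $\sigma'>\sigma$. Exchanging them replaces the indices $(k-\sigma',\,l-\sigma)$ by $(k-\sigma,\,l-\sigma')$. The new indices have the same sum and lie strictly between the old ones.

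Finitely many such exchanges lead to the indices (23). The indices of a term therefore strictly dominate (23), unless its permutation only mixes orbitals of equal charge. In particular, if some $r_k$ is outside $[0,N]$, every term has an index outside $[0,N]$, and $G=0$.

Otherwise, the coefficient of $\prod_ke_{r_k}$ is, up to sign, the product of the diagonal minors of $[d_{\alpha k}]$ on the blocks of equal charge. In a block of size $c$, stacking means that the $Q_\alpha$ span the polynomials of degree less than $c$. We may thus take $Q_\alpha=1,x,\dots,x^{c-1}$. The columns of the block are consecutive. By (22) and Andréief's identity, the minor is the integral of

$$\prod_{i<j}(x_i-x_j)\Big(\frac{x_i}{1-x_i}-\frac{x_j}{1-x_j}\Big)$$

against a positive weight on $[0,1]^c$. It is therefore positive.

Finally, a product of elementary functions equals the Schur function having these column lengths plus lower terms, and transposition reverses the dominance order ([13], chapter I). This gives (24). ∎

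To reach all the fillings (1), we multiply by further vortices outside the projection:

$$\Psi_n=\Delta^{2n-2}\,\Psi^{JK}\;\propto\;\Delta^{\beta}\,G,\qquad\beta=2n-1 .\tag{25}$$

For $\Phi_{a,b}$, this is a rotation invariant state of $N=ab$ electrons at flux $2n(N-1)+a-b$. Its filling tends to (1) as $N\to\infty$ with $p=\min(a,b)$ fixed.

The Calogero-Sutherland eigenstates at coupling $\beta$ are $\Delta^\beta$ times the Jack polynomials, which are unitriangular in the Schur basis [13]. So $\Psi_n$ contains the eigenstate labelled by $\lambda$ with a non-zero coefficient, and otherwise only eigenstates with $\mu<\lambda$. Its dominant Slater determinant occupies the orbitals $\kappa_i=\lambda_i+\beta(N-i)$.

Let us compute $\lambda$ for the ground states (20). The $\bar\chi_\alpha$ span the polynomials of bidegree $(a-2,b)$. The charge $j-b-1$, for $1\le j\le a+b-1$, has multiplicity

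$$c_j=\min(j,\ a+b-j,\ a-1,\ b+1).$$

The sequence (23) starts at $b$ and ends at $N-b$. It increases by one inside a block, and it repeats its value between two blocks. The repeated values are

$$R_j=b+\sum_{i=1}^j(c_i-1),\qquad1\le j\le a+b-2 .\tag{26}$$

All the $r_k$ lie in $[0,N]$, so **the states (20) are non-zero for all $a\ge2$ and $b\ge1$**. Since $\lambda_i-\lambda_{i+1}$ counts the columns of length $i$, we have $\kappa_N=0$ and

$$\kappa_i-\kappa_{i+1}=2n-1+\epsilon_i+\#\{j:R_j=i\},\tag{27}$$

where $\epsilon_i=1$ for $b\le i\le N-b$ and $\epsilon_i=0$ otherwise.

For eight electrons at $\nu=2/5$ we have $(a,b)=(4,2)$. This gives $\lambda=(9,9,7,5,4,2)$ and the occupation numbers $11001001010010011$. For the Jain-Kamilla state at $\nu=2/3$ we have $a=2$, and $\lambda$ is a rectangle with $b$ rows and $b+1$ columns.

Now take $b=p$ and $a\ge p+2$. Then $R_p=p(p+1)/2$, and $R_j-R_{j-1}=p$ for $p<j<a$. Apart from $p(p+1)/2$ electrons at each pole, the occupied orbitals are therefore

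$$\kappa=\text{const}+\Big\lfloor j\,\frac{2np+1}p\Big\rfloor,\qquad j=0,1,2,\dots\tag{28}$$

These are the integer parts of the shifted ground state momenta of ref. [1], eq. (19), for "composite particles" with $m=p$ and $l=2np+1$.

## 4. Vertex operators and the series $\nu=p/(2np\pm1)$

Let $\varphi$ be a free boson with contraction $\ln(z-w)$. The vertex operators $V=\;:\!e^{\sqrt\beta\varphi}\!:$ and $\tilde V=\;:\!e^{\varphi/\sqrt\beta}\!:$ are those of ref. [1], eqs. (52)–(56). They satisfy

$$\Big\langle\prod_j\tilde V(w_j)\prod_iV(z_i)\Big\rangle=\Delta(w)^{1/\beta}\;\Delta(z)^\beta\prod_{i,j}(w_j-z_i).\tag{29}$$

This is Laughlin's state at filling $1/\beta$ with $M$ quasiholes. We remove the factor $\Delta(w)^{1/\beta}$ and write the rest in spinors. Equations (17) and (25) give

$$\Psi_n(\xi)\;\propto\;\int\Big[\Delta(\xi)^\beta\prod_{i,j}[\eta_j\,\xi_i]\Big]\;\overline{\Delta(\eta)\det[\chi_\alpha(\eta_j)]}\;d\eta_1\cdots d\eta_M .\tag{30}$$

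This formula replaces (2). It holds for both signs in (1), for all $n$, $p$ and $N$, and for excited states.

It also has the form of a step in the hierarchy of Haldane and Halperin [12]: the quasiholes condense into the bosonic composite fermion state $\Delta\det\chi$. For example, $\det\chi=\Delta$ shows that the hierarchy state with quasihole function $\Delta^2$ equals the state (25) at $\nu=2/(4n-1)$.

The transposition of tableaux appears through the dual Cauchy identity for Macdonald polynomials ([13], VI (5.4)). With $\eta_j=(u_j,v_j)$, it reads

$$\prod_{i,j}(u_j-z_iv_j)=\sum_\mu(-1)^{|\mu|}P_\mu(z;q,t)\;P_{\mu'}(v/u;t,q)\prod_ju_j^N .\tag{31}$$

Up to a common constant and the sign $(-1)^{|\mu|}$, the coefficient of $P_\mu(z;q,t)$ in $G$ is therefore the scalar product of $\Delta\det\chi$ with $P_{\mu'}(v/u;t,q)\prod_ju_j^N$. The limit $t=q^\beta$, $q\to1$ gives all the Calogero-Sutherland components of $\Psi_n$.

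One may also keep all the vortices inside the projection. For $n>1$ the integral (17) is then no longer a determinant, but it can still be evaluated for a suitable $F$.

**Theorem 3.** *For all $n,a,b\ge1$, the following exact projections are non-zero:*

$$\mathcal P\big[\Phi_{a,b}\,\Delta^{2n-1}/\bar\Delta\big]\quad\text{(fermions)},\qquad\mathcal P\big[\Phi_{a,b}\,\Delta^{2n-1}\big]\quad\text{(bosons)}.\tag{32}$$

The first states have the fillings (1) and belong to the family studied numerically in [11]. The second are the bosonic Jain states.

*Proof.* For a space $S$ of forms, put $\partial S=\partial_uS+\partial_vS$. Let $\Pi$ be a product of $b+1$ pairwise non-proportional linear forms, two of which are $u$ and $v$. Let $H$ be a form whose distinct roots are exactly those of $\Pi$. We first show that

$$\partial(H\,V_e)=(H/\Pi)\,V_{e+b}\qquad(e\ge b-1).\tag{33}$$

The left side is contained in the right side. It is the image of the map $(g,g')\mapsto\partial_ug+\partial_vg'$, defined on a space of dimension $2e+2$.

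The kernel of this map consists of the pairs $(\partial_vK,-\partial_uK)$, where $K$ is a form whose two derivatives are divisible by $H$. By Euler's relation, such a $K$ vanishes at each root of $H$. Its multiplicity there exceeds the common multiplicity of its derivatives by one. The condition on $K$ is therefore $K\in H\Pi\,V_{e-b}$, with $V_{-1}=0$. The kernel has dimension $e-b+1$, so the image has dimension $e+b+1$. This proves (33).

Now put $M=ab$ and

$$F=(uv)^{(n-1)(M-1)}\,\Pi^{a-1},\qquad I=\int\overline{\Phi_{a,b}\,\Delta^{2n-1}}\;\prod_jF(\eta_j)\;d\eta_1\cdots d\eta_M .$$

The degree of $F$ is $(2n-1)(M-1)+a-b$, which is the flux of the bosonic state. The number $I$ is the scalar product of the bosonic state with $\prod_jF(\eta_j)$. It is also the scalar product of the fermionic state with $\Delta\prod_jF(\eta_j)$. It suffices to prove that $I\ne0$.

Let $\chi_\alpha$ be the monomials in $\Phi_{a,b}$, and let $g_\alpha=\mathcal P(\bar\chi_\alpha F)$. Then $I=\langle\Delta^{2n-1},\det[g_\alpha(\eta_j)]\rangle$. From (7),

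$$\mathcal P(\bar u^i\bar v^jg)=\frac{(d-i-j+1)!}{(d+1)!}\;\partial_u^i\partial_v^jg\qquad(g\in V_d,\ i+j\le d).$$

The $g_\alpha$ therefore span $\partial^{a-1}(F\,V_{b-1})$. Applying (33) $a-1$ times, we find that this space is $(uv)^{(n-1)(M-1)}V_{M-1}$. It has dimension $M$, so

$$\det[g_\alpha(\eta_j)]\;\propto\;\Delta(\eta)\prod_j(u_jv_j)^{(n-1)(M-1)} .$$

This is a single Slater determinant, and $I$ is a non-zero multiple of its coefficient in $\Delta^{2n-1}$. We extract that coefficient by integrating the variables $w_j=u_j/v_j$ over the unit circle. Up to sign, it equals

$$\frac1{M!}\,\mathrm{CT}\prod_{i\ne j}\Big(1-\frac{w_i}{w_j}\Big)^n=\frac{(nM)!}{M!\,(n!)^M},\tag{34}$$

where CT is the constant term. The equality is Dyson's identity [14], which gives the norm of the Calogero-Sutherland ground state at coupling $n$. Hence $I\ne0$. ∎

We close by comparing these results with related work.

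The shift by one level and the special role of the zero modes were expected from refs. [10,11]. Haxton and collaborators [15] described the same pattern as an exchange of electron and vortex spinors, with an operator of Dirac type. In field theory, conjugation has been interpreted as the vortex duality of a composite boson [16], and (17) is a microscopic form of that idea. In invariant theory, the passage from $\mathcal P[\Delta\det\chi]$ to $G$ is an instance of Hermite reciprocity [17]. Projected products of Slater determinants are written as hyperdeterminants in [3], and exact finite-size identities for a bilayer state are given in [18]. To our knowledge, the identity (5) is new, even in the case (6).

Dominant configurations of the type (27) were found for parallel flux by Regnault, Bernevig and Haldane [19], and their periodic part is known from the thin cylinder limit [20]. Theorem 2 treats both signs of the flux, covers stacked excited states and gives an exact criterion for vanishing. Representations of Jain states by vertex operators of several bosons were given in [21,22], and the hierarchy is known to have the same topological order as the Jain states [23]. Formula (30) uses one boson and is an equality of wave functions.

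Our results concern the sphere and the prescriptions (3), (4), (25) and (32). We do not claim that Jain's original states $\mathcal P[\Phi\,\Delta^2]$ are exactly conjugate to each other, and Theorem 3 does not cover $\mathcal P[\Phi\,\Delta^{2n}]$.
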